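\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\sB{{\mathcal B}}
\newcommand\sO{{\mathcal O}}
\newcommand\rp{{\mathbf P}}
\newcommand\C{{\mathbf C}}
\newcommand\Q{{\mathbf Q}}
\newcommand\N{{\mathbf N}}
\newcommand\E{{\mathbf E}}
\newcommand\hH{\widehat{H}}
\newcommand\ma{{\rm m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title[Arithmetic Hilbert functions of projective varieties]
{Arithmetic Hilbert functions of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We bound from above and from below the arithmetic Hilbert function of a projective variety over a number field, with optimal
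coefficients for the height. As a result we obtain the arithmetic Hilbert-Samuel theorem with an explicit error term that is uniform
in the variety, in any codimension and with arbitrary singularities.
\end{abstract}
\maketitle

\section{Introduction}
Let $X\subset \rp^N$ be a reduced closed subscheme of pure dimension $n$ and degree $d$ over a number field $K$. Let $R=S/I_X$ be its
homogeneous coordinate ring, where $S=K[x_0,\ldots,x_N]$. The \emph{Hilbert function} $H_X(D):=\dim R_D$ is asymptotic to $dD^n/n!$.
Theorems of Nesterenko, Sombra and Chardin (\emph{cf}. \cite{Ne}, \cite{So}, \cite{Cha}) make this statement uniform in $X$:
$$\binom{D+n+1}{n+1}-\binom{D-d+n+1}{n+1}\;\leq\; H_X(D)\;\leq\; d\binom{D+n}{n}\quad \mbox{ for any }\quad D\geq d.$$

The arithmetic counterpart of $H_X$ is obtained by putting norms on $R_D$. We give $S_D$ the Gauss norm at the finite places of $K$, and
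the unitarily invariant norm
$$\Big\|\sum_{|\alpha|=D} f_\alpha x^\alpha\Big\|^2:=\sum_{|\alpha|=D}\frac{\alpha!}{D!}\,|f_\alpha|^2$$
at the infinite places. Then $R_D$ carries the quotient norms, and the \emph{arithmetic Hilbert function} of $X$ is its normalized
Arakelov degree
\begin{equation}\label{defH}
\hH_X(D):=-\sum_v n_v\log \|f_1\wedge\ldots\wedge f_r\|_v,\qquad n_v:=\frac{[K_v:\Q_v]}{[K:\Q]},
\end{equation}
where $f_1,\ldots,f_r$ is any basis of $R_D$. Up to a constant depending only on $N$ and $D$, this is the height of the space of
equations of degree $D$ of $X$. Let $h(X)$ be the normalized Faltings height of $X$ with respect to the Fubini-Study metric.
The arithmetic Hilbert-Samuel theorem (\emph{cf}. \cite{GS}, \cite{AB}, \cite{Zh1}, and \cite{Ra} for quotient norms) says that, for a
fixed $X$,
$$\hH_X(D)=\frac{h(X)}{(n+1)!}\,D^{n+1}+o(D^{n+1}).$$

In Diophantine applications the variety moves, and one needs a version of this formula in which the dependence on $X$ is explicit.
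The difficult half is the lower bound. David and Philippon \cite{DP} gave one for arbitrary varieties, which Chen \cite{Ch1} reformulated
and applied to the determinant method. In Chen's form it bounds the ratio $\hH_X(D)/(DH_X(D))$ from below by
$$\frac{n!}{(2n+2)^{n+1}}\cdot\frac{h(X)}{d}-c(N),\qquad \mbox{ whereas the limit of the ratio is }\qquad \mu(X):=\frac{h(X)}{(n+1)d}.$$
Liu obtained the correct coefficient of the height for hypersurfaces, still up to an additive constant (\emph{cf}. \cite{Li}).
To our knowledge, the problem of finding a uniform estimate with the correct main term for all varieties has remained open.

We solve this problem here. Let $\rho$ be the \emph{reduction number} of $X$, namely the least integer such that the quotient of $R$ by
$n+1$ general linear forms vanishes in degree $\rho+1$. Let $s$ be the dimension of the linear span of $X$. One always has
$\rho\leq d-1$ and $s<(n+1)d$. Finally we set $\sigma_s:=1+\frac12+\ldots+\frac1s$, with $\sigma_0=0$.

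\begin{theorem}\label{intr-thm}
Let $X\subset\rp^N$ be a reduced closed subscheme of pure dimension $n$ and degree $d$ over a number field. Then for any
$D\geq\max\{1,\rho\}$ we have
$$\binom{D-\rho+n}{n+1}h(X)-\eta\, d\binom{D+n}{n}\;\leq\; \hH_X(D)\;\leq\;\binom{D+n}{n+1}h(X),$$
where $\eta:=\frac12\big((n+1)\rho\,\sigma_s+ns\,(2+\log D)\big)$.
\end{theorem}

Both coefficients of the height are optimal: the one on the left is attained by hypersurfaces, and the one on the right by unions of
linear spaces. An error of order $D^n\log D$ is also unavoidable (\emph{cf}. Example \ref{ex}). Moreover the relative error can be
bounded independently of the height and of the ambient space.

\begin{cor}\label{cor1}
For any $n\geq 1$ there is an effectively computable constant $c(n)$ such that, for any $X$ as above and any $D\geq\max\{2,d\}$,
$$1-c(n)\,\frac{d\log D}{D}\;\leq\;\frac{\hH_X(D)}{\binom{D+n}{n+1}h(X)}\;\leq\;1.$$
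\end{cor}

Often $\rho$ is much smaller than $d$. For instance, if $X$ is cut out set-theoretically by forms of degree $e$, then it lies in an
$n$-dimensional complete intersection of such forms, and hence $\rho\leq (N-n)(e-1)$.

A theorem of Zhang \cite{Zh1} implies that, for $X$ irreducible of positive dimension, the points of height less than
$(1-\varepsilon)\mu(X)$ are not Zariski dense. The effective versions in \cite{DP} and \cite{Ch1} lose a factor depending on $n$ in the
threshold. Our second corollary removes this loss.

\begin{cor}\label{cor2}
Let $X\subset \rp^N$ be an irreducible variety over $\overline{\Q}$ of dimension $n\geq 1$ and degree $d$, and let $0<\varepsilon<1$.
\begin{enumerate}
\item[(i)] The points $x\in X(\overline{\Q})$ with $h(x)<(1-\varepsilon)\mu(X)$ lie on a hypersurface not containing $X$ of degree
at most $c'(n)\frac{d}{\varepsilon}\log\frac{2d}{\varepsilon}$.
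\item[(ii)] Let $\hat h$ be the canonical height of an endomorphism $\varphi$ of $\rp^N_{\overline{\Q}}$ of degree at least $2$.
Suppose that $\hat\mu(X):=\hat h(X)/((n+1)d)$ is positive. Then the points $x\in X(\overline{\Q})$ with
$\hat h(x)<(1-\varepsilon)\hat\mu(X)$ lie on a hypersurface not containing $X$ of degree at most
$$c(\varphi)\,\frac{d}{\varepsilon}\,\max\Big\{1,\frac{1}{\varepsilon\hat\mu(X)}\Big\}^{n+1}.$$
\end{enumerate}
\end{cor}

Effective upper bounds with the right leading term were already known for the number of small sections of a Hermitian line bundle
(\emph{cf}. \cite{YZ}, \cite{Ch2}). A uniform comparison between Hilbert weights and Chow weights, which is a local analogue of our
problem, is due to Evertse and Ferretti \cite{EF}.

Each inequality of Theorem \ref{intr-thm} comes from a polynomial in the coefficients of some generic linear forms which is divisible by
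a high power of the Chow form of $X$. This way of reaching the height goes back to Nesterenko and Philippon, and it is also the principle
of \cite{DP}. For the upper bound, the polynomial is built from an interpolation determinant at the points cut on $X$ by $D+n$
hyperplanes, in the manner of the lattices of Chung and Yao \cite{CY}. For the lower bound, it is a maximal minor of the presentation of
$R/(u_0,\ldots,u_n)^{D-\rho}$ in degree $D$. The main point is to estimate this minor at the infinite places without touching the main
term. As in \cite{AB} we cut by hyperplanes, but we choose them at random. Schur's lemma then replaces the asymptotic analysis on $X$,
and for this reason the singularities play no role.

\section{Setting and Proof}
We keep the notation of the Introduction. None of the quantities in Theorem \ref{intr-thm} changes under a finite extension of $K$, so
we assume that the irreducible components $Y_c$ of $X$ are geometrically integral. Let $F_c$ be the Chow form of $Y_c$. It is an
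irreducible polynomial in the coefficients of $n+1$ linear forms, symmetric in them up to sign, and it vanishes exactly when they have a
common zero on $Y_c$. At the generic point of $\{F_c=0\}$ this common zero is unique, because $n+1$ general hyperplanes through a point of
$Y_c$ have no other point of $Y_c$ in common. The Chow form of $X$ is $F=\prod_c F_c$.

We call linear forms \emph{generic} if their coefficients are algebraically independent over $K$. We write $K[u]$ and $K(u)$ for the ring
and the field generated by the coefficients of a collection $u$ of generic linear forms. For a vector $z$, we denote by $\|z\|$ the
maximum norm in the non-archimedean case and the Euclidean norm in the archimedean case.

Let $\zeta$ be a rotation invariant complex Gaussian variable, scaled so that $\E\log|\zeta|=0$. A \emph{random} linear form $\ell$ on
$\C^{N+1}$ is one whose coefficients are independent copies of $\zeta$. Then $\ell/\|\ell\|$ is uniformly distributed on the unit sphere,
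and
\begin{equation}\label{gauss}
\E\log|\ell(z)|=\log\|z\|,\qquad \E\log\|\ell\|=\tfrac12\sigma_N.
\end{equation}
Let $P$ be a non-zero polynomial over $K$ in any number of variables. If $v$ is finite, we let $\ma_v(P)$ be the logarithm of the Gauss
norm of $P$. If $v$ is infinite, we set $\ma_v(P):=\E\log|P|_v$, where the variables are independent copies of $\zeta$. Finally we set
$\ma(P):=\sum_v n_v\ma_v(P)$. Then
\begin{equation}\label{mahler}
\ma(PQ)=\ma(P)+\ma(Q)\quad\mbox{ and }\quad \ma(P)\geq 0.
\end{equation}
Indeed Jensen's formula gives $\E\log|\zeta-a|\geq 0$ for any $a\in \C$. Hence $\ma_v(P)\geq\log|\lambda|_v$ for all $v$, where $\lambda$
is the lexicographically leading coefficient of $P$, and the product formula applies. In view of \eqref{gauss}, the expression of the
Faltings height through the Chow form (\emph{cf}. \cite{Ph} and \cite{BGS} \S4.3) reads
$$h(X)=\ma(F)=\sum_c\ma(F_c).$$
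In particular $h(z)=\sum_vn_v\log\|z\|_v$ for a point $z$.

Evaluation at $z$ is a functional of norm $\|z\|^D$ on $S_D$. Let $f_1,\ldots,f_r$ be a basis of $R_D$, and let $z_1,\ldots,z_r$ be
points of the cone over $X$ in a valued extension of $(K,v)$. Then Hadamard's inequality gives
\begin{equation}\label{had}
|\det (f_i(z_j))|\leq \|f_1\wedge\ldots\wedge f_r\|_v\prod_j\|z_j\|^D.
\end{equation}

We start with some geometric facts. The bound in (i) is Chardin's \cite{Cha}, and (ii) is a result of Vasconcelos \cite{Va}.

\begin{lemma}\label{geom}
\begin{enumerate}
\item[(i)] Let $u_1,\ldots,u_{D+n}$ be generic linear forms, and for $I\subset\{1,\ldots,D+n\}$ set
$Z_I:=X\cap\{u_i=0\,|\,i\in I\}$. A form of degree $D$ which vanishes on all the $Z_I$ with $|I|=n$ vanishes on $X$. In particular
$H_X(D)\leq d\binom{D+n}{n}$.
\item[(ii)] $\rho\leq d-1$.
\item[(iii)] Let $u_0,\ldots,u_n$ be generic linear forms and set $X_i:=X\cap\{u_0=\ldots=u_{i-1}=0\}$. Then
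$$H_{X_i}(m)\geq d\binom{m-\rho+n-i}{n-i}\quad\mbox{ for any }\quad 0\leq i\leq n\quad\mbox{ and }\quad m\geq \rho.$$
\end{enumerate}
\end{lemma}
\begin{proof}
We work over an algebraic closure of $K(u)$. By Bertini's theorem, $Z_I$ is reduced of pure dimension $n-|I|$ and degree $d$ if
$|I|\leq n$, and it is empty otherwise.

(i) We show by descending induction on $|I|$ that the form vanishes on $Z_I$. Let $|I|<n$ and let $W$ be a component of $Z_I$. The sections
$W\cap\{u_j=0\}$ with $j\notin I$ are reduced and have no common components, and there are more than $D$ of them. The form vanishes on all
of them, so it vanishes on $W$ by B\'ezout's theorem.

(ii) The ring $R$ is finite and torsion-free of rank $d$ over the polynomial ring generated by $u_0,\ldots,u_n$. Since the latter is normal,
it contains the coefficients of the characteristic polynomial of any $w\in R_1$. Therefore $w^d\in(u_0,\ldots,u_n)R$. The powers $w^d$ span
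$R_d$ as the characteristic is zero.

(iii) The form $u_i$ is a non-zerodivisor modulo $I_{X_i}$. Since $S/(I_{X_n}+(u_n))$ vanishes in degrees greater than $\rho$, we have
$H_{X_n}(m)=d$ for any $m\geq\rho$. The other cases follow by summing the inequalities $H_{X_i}(m)-H_{X_i}(m-1)\geq H_{X_{i+1}}(m)$.
\end{proof}

\begin{prop}\label{upper}
For any $D\geq 1$ we have $\hH_X(D)\leq\binom{D+n}{n+1}h(X)$.
\end{prop}
\begin{proof}
Let $u=(u_1,\ldots,u_{D+n})$ be generic linear forms. In this proof $I$ and $J$ denote subsets of $\{1,\ldots,D+n\}$ of cardinality $n$ and
$n+1$ respectively. Let $L$ be the Galois extension of $K(u)$ generated by the points of all the $Z_I$, and let $G$ be its group.
By Lemma \ref{geom} (i) we can choose $r=H_X(D)$ of these points, with coordinate vectors $z_1,\ldots,z_r\in L^{N+1}$, so that
$$\Delta:=\det(f_i(z_j))\neq 0.$$

Let $\ell$ be one more generic linear form. The polynomial $F_c(\ell,u_I)$ is irreducible over $K(u)$, and it is proportional to the product
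of the $\ell(z)$ for $z\in Z_I\cap Y_c$. Hence
$$\prod_{g\in G}\prod_{j=1}^r\ell(gz_j)=\lambda\prod_{I,c}F_c(\ell,u_I)^{m_{I,c}}\quad\mbox{ for some }\quad \lambda\in K(u)^*,$$
where each point of $Z_I\cap Y_c$ occurs exactly $m_{I,c}$ times among the $gz_j$. We set
$$P:=\lambda^{-D}\prod_{g\in G}g(\Delta)\in K(u)^*.$$
For any absolute value on $L$ we have
\begin{equation}\label{absP}
|P|=\prod_{g\in G}\frac{|g(\Delta)|}{\prod_j\|gz_j\|^D}\cdot\prod_{I,c}\|F_c(\cdot,u_I)\|^{Dm_{I,c}}.
\end{equation}
Here the size $\|\cdot\|$ of a polynomial in $\ell$ is its Gauss norm in the non-archimedean case, and $\exp\E_\ell\log|\cdot|$ in the
archimedean case. In both cases it is multiplicative and takes the value $\|z\|$ on $\ell(z)$.

Fix a place $v$ of $K$. If $v$ is finite, we apply \eqref{absP} to an extension of the Gauss absolute value of $K(u)$. If $v$ is infinite, we
apply it to the embedding of $K(u)$ in $\C$ given almost surely by random forms, and we take expectations. Using \eqref{had} and summing over
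$v$, we obtain
\begin{equation}\label{up1}
\ma(P)\leq -|G|\,\hH_X(D)+D\sum_{I,c}m_{I,c}\,\ma(F_c),
\end{equation}
where $\ma$ is extended additively to rational functions.

Now let $Q\in K[u]$ be irreducible, and extend the $Q$-adic absolute value to $L$. Then $\|F_c(\cdot,u_I)\|=1$ because $F_c$ is irreducible.
Thus \eqref{absP} gives $|P|\leq 1$, and so $P$ is a polynomial. We claim that
\begin{equation}\label{ord}
{\rm ord}_Q\,P\geq \sum_{I\subset J}m_{I,c}-|G|\quad\mbox{ for }\quad Q=F_c(u_J).
\end{equation}
The $Q$-adic valuation is trivial on each field $K(u_I)$, and the points of $Z_I$ are algebraic over that field. Hence $L$ is unramified at
$Q$. Let $p$ be the unique common zero on $Y_c$ of the forms $u_J$ modulo $Q$. If $I=J\setminus\{i\}$, then
$$\prod_{z\in Z_I\cap Y_c}\frac{|u_i(z)|}{\|z\|}=|Q|<1,$$
so some point $p_I\in Z_I\cap Y_c$ reduces to $p$. Suitable coordinate vectors of norm one for the $n+1$ points $p_I$ are then congruent
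modulo $Q$. Suppose that $k_g$ of these points occur among $gz_1,\ldots,gz_r$. By subtracting one of the corresponding columns from the
others, we see that the factor indexed by $g$ in \eqref{absP} is at most $|Q|^{k_g-1}$. Since $\sum_gk_g=\sum_{I\subset J}m_{I,c}$, this
proves \eqref{ord}.

The polynomials $F_c(u_J)$ are pairwise coprime, and each $I$ is contained in exactly $D$ sets $J$. Therefore \eqref{mahler} and
\eqref{ord} yield
$$\ma(P)\geq D\sum_{I,c}m_{I,c}\,\ma(F_c)-|G|\binom{D+n}{n+1}h(X).$$
The proposition follows by comparing this with \eqref{up1}.
\end{proof}

We turn to the lower bound. From now on $u=(u_0,\ldots,u_n)$ consists of $n+1$ generic linear forms, $D\geq\max\{1,\rho\}$, and
$k:=D-\rho$. For any homogeneous ideal $J$, any linear form $\ell$ and any $m\geq 0$ there is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow \big(S/(J:\ell)\big)_{m}\stackrel{\ell}{\longrightarrow}(S/J)_{m+1}\longrightarrow \big(S/(J+(\ell))\big)_{m+1}
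\longrightarrow 0.
\end{equation}
Over $K(u)$ we define ideals $J_a$, for $a\in\N^i$ and $0\leq i\leq n+1$, by
$$J_\emptyset:=I_X,\qquad J_{(a,t)}:=(J_a:u_i^t)+(u_i)\quad\mbox{ for }\quad a\in\N^i.$$
Since $u_i$ is a non-zerodivisor modulo $I_{X_i}$, induction on $i$ shows that
\begin{equation}\label{incl}
(J_a:u_i^t)\subset I_{X_i}\quad\mbox{ for any }\quad a\in\N^i,\quad i\leq n\quad\mbox{ and }\quad t\geq 0.
\end{equation}
For $a\in \N^{n+1}$ with $|a|\leq D$, we choose a set $\sB_a$ of monomials in $x_0,\ldots,x_N$ forming a basis of $(S/J_a)_{D-|a|}$. For
$a\in\N^i$ with $i\leq n$, we set recursively
$$\sB_a:=\bigcup_{t=0}^{D-|a|}u_i^t\,\sB_{(a,t)}.$$
By \eqref{seq}, each $\sB_a$ is a basis of $(S/J_a)_{D-|a|}$. In particular $\sB:=\sB_\emptyset$ is a basis of $R_D\otimes K(u)$, so that
$$\bigwedge_{b\in \sB}b=\Omega\cdot f_1\wedge\ldots\wedge f_r\quad\mbox{ for some non-zero }\quad \Omega\in K[u].$$
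For $a\in\N^{n+1}$ the ideal $J_a$ contains $I_X+(u_0,\ldots,u_n)$, and so $\sB_a$ is empty if $D-|a|>\rho$. Hence every element of $\sB$
has the form
\begin{equation}\label{shape}
u_0^{a_0}\cdots u_n^{a_n}\,x^\alpha\quad\mbox{ with }\quad |\alpha|\leq\rho\quad\mbox{ and }\quad |a|\geq k.
\end{equation}

\begin{prop}\label{div}
The polynomial $\Omega$ is divisible by $F^{\binom{k+n}{n+1}}$.
\end{prop}
\begin{proof}
Let $\sO$ be the localization of $K[u]$ at the prime $(F_c)$. Let $p$ be the common zero of $u_0,\ldots,u_n$ on the closed fiber of
$Y_c\times {\rm Spec}\,\sO$. Being unique, it is rational over the residue field of $\sO$. Moreover it lies over the generic point of $Y_c$.
Thus the local ring $(A,\mathfrak{m})$ of $Y_c\times {\rm Spec}\,\sO$ at $p$ is regular of dimension $n+1$, and $A/\mathfrak{m}^k$ is an
$\sO$-module of length $\binom{k+n}{n+1}$.

We may assume that $x_0(p)\neq 0$. Then $A/\mathfrak{m}^k$ is generated over $\sO$ by the monomials of degree less than $k$ in the $x_i/x_0$.
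As $k\leq D$, the map
$$R_D\otimes\sO\longrightarrow A/\mathfrak{m}^k,\qquad f\mapsto f/x_0^D$$
is surjective. It kills $\sB$ by \eqref{shape}. The order of $\Omega$ along $F_c$ is the length of the quotient of $R_D\otimes\sO$ by the span
of $\sB$, so it is at least $\binom{k+n}{n+1}$.
\end{proof}

It remains to estimate $\Omega$ at the infinite places. In the next three lemmas we work over $\C$. All quotients of $S_m$ carry the quotient
norm, and the \emph{volume} of a basis is the norm of its exterior product. For a linear form $\ell$ of norm one, let $T_{\ell,m}$ be the
Hermitian operator on $S_m$ defined by
$$\langle T_{\ell,m}f,f\rangle=\|\ell f\|^2.$$
For $\ell=x_0$ it multiplies $x^\alpha$ by $(\alpha_0+1)/(m+1)$. By unitary invariance we get $0<T_{\ell,m}\leq 1$ for every $\ell$. In
particular a product of linear forms of norm at most one has norm at most one.

\begin{lemma}\label{step}
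In the sequence \eqref{seq} suppose that $\|\ell\|=1$. Let $\sB'\subset S_m$ and $\sB''\subset S_{m+1}$ be bases of the left and of the right
term. Let $V\subset S_m$ be a subspace containing $(J:\ell)_m$, and let $\pi$ be the orthogonal projection onto $V^\perp$. Then
$$\log\vol(\ell\sB'\cup\sB'')\leq\log\vol(\sB')+\log\vol(\sB'')+\tfrac12\tr(\pi\log T_{\ell,m}).$$
\end{lemma}
\begin{proof}
Set $W:=(J:\ell)_m$ and $T:=T_{\ell,m}$. The volume on the left is the product of $\vol(\sB'')$ and of the volume of $\ell\sB'$ in
$(S/J)_{m+1}$. For $f\in W^\perp$, the square of the norm of $\ell f$ in $(S/J)_{m+1}$ is at most
$$\min_{w\in W}\,\langle T(f+w),f+w\rangle=\langle C^{-1}f,f\rangle,$$
where $C$ is the compression of $T^{-1}$ to $W^\perp$. The equality holds because the dual of a quotient norm is the restriction of the dual
norm. It follows that the volume of $\ell\sB'$ is at most $\vol(\sB')(\det C)^{-1/2}$.

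Let $\{e_j\}$ be an orthonormal basis of $W^\perp$ made of eigenvectors of $C$. By the concavity of the logarithm
$$-\log\det C=-\sum_j\log\langle T^{-1}e_j,e_j\rangle\leq\sum_j\langle(\log T)e_j,e_j\rangle.$$
The last sum is at most $\tr(\pi\log T)$, since $\log T\leq 0$ and $V^\perp\subset W^\perp$.
\end{proof}

\begin{lemma}\label{schur}
Let $N\geq 1$ and let $\ell$ be uniformly distributed on the unit sphere. Then $\E\log T_{\ell,m}=-\tau_m\,{\rm Id}$, where $\tau_m\geq 0$ and
$$\tau_m\geq\sigma_N-\frac{N\,(2+\log(m+1))}{m+1}.$$
\end{lemma}
\begin{proof}
The expectation commutes with the unitary group, which acts irreducibly on $S_m$. Hence it is a scalar. By taking traces, we find that
$\tau_m$ is the average of
$$\log\frac{m+1}{\alpha_0+1}\;\geq\;\sigma_{m+1}-\sigma_{\alpha_0}-\frac{1}{\alpha_0+1}$$
over the $\binom{m+N}{N}$ monomials $x^\alpha$ of degree $m$. The sum of the numbers $\sigma_{\alpha_0}$ is the coefficient of $y^m$ in
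$-\log(1-y)/(1-y)^{N+1}$. By differentiating the binomial series of $(1-y)^{-N-1}$ with respect to $N$, we see that this coefficient is
$\binom{m+N}{N}(\sigma_{m+N}-\sigma_N)$. Moreover the proportion of monomials with a given $\alpha_0$ is at most $N/(m+N)$. Therefore
$$\tau_m\geq\sigma_N-(\sigma_{m+N}-\sigma_{m+1})-\frac{N\sigma_{m+1}}{m+N}\geq\sigma_N-\frac{N(1+\sigma_{m+1})}{m+1},$$
and $\sigma_{m+1}\leq 1+\log(m+1)$.
\end{proof}

For the last linear form a more precise estimate is available.

\begin{lemma}\label{last}
Let $Z\subset\rp^N$ be a set of $d$ points, represented by unit vectors, which impose independent conditions on forms of degree $\rho$. Let
$J\subset I_Z$ be a homogeneous ideal, $\ell$ a linear form of norm one, and $j\geq\rho$. Suppose that $\ell^{j-\rho}\sB'$ is a basis of
$(S/J)_j$, where $\sB'$ consists of forms of degree $\rho$ and norm at most one. Then
$$\vol(\ell^{j-\rho}\sB')\leq\prod_{z\in Z}|\ell(z)|^{j-\rho}.$$
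\end{lemma}
\begin{proof}
Let $\iota:S_j^*\longrightarrow S_\rho^*$ be the transpose of the multiplication by $\ell^{j-\rho}$. It has norm at most one. Choose an
orthonormal basis $\xi_1,\xi_2,\ldots$ of $(S/J)_j^*\subset S_j^*$ whose first $d$ elements span the evaluations at the points of $Z$. Then
$$\vol(\ell^{j-\rho}\sB')=\big|\det\big((\iota\xi_i)(b)\big)_{i,\,b\in\sB'}\big|\leq\Big\|\bigwedge_i\iota\xi_i\Big\|
\leq\|\iota\xi_1\wedge\ldots\wedge\iota\xi_d\|.$$
The Gram determinant of the evaluations at $Z$ in degree $m$ is $G_m:=\det(\langle z,z'\rangle^m)_{z,z'\in Z}$. The map $\iota$ sends the
evaluation at $z$ in degree $j$ to $\ell(z)^{j-\rho}$ times the evaluation at $z$ in degree $\rho$. Hence the right-hand side equals
$$(G_\rho/G_j)^{1/2}\prod_{z\in Z}|\ell(z)|^{j-\rho}.$$
Oppenheim's inequality \cite{Op} states that $\det(a_{il}b_{il})\geq\det(a_{il})\prod_ib_{ii}$ for positive semidefinite Hermitian matrices
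$(a_{il})$ and $(b_{il})$. It gives $G_j\geq G_\rho$.
\end{proof}

\begin{prop}\label{arch}
For any infinite place $v$ we have
$$\ma_v(\Omega)+\log\|f_1\wedge\ldots\wedge f_r\|_v\leq \eta\, d\binom{D+n}{n}.$$
\end{prop}
\begin{proof}
We embed $K$ in $\C$ by means of $v$, and we take for $u_0,\ldots,u_n$ independent random forms. They are almost surely generic, so the
construction of $\sB$ specializes, and the left-hand side is $\E\log\vol(\sB)$. All the ideals $J_a$ contain the ideal of the linear span
of $X$. Restricting to this span does not change the volumes, and it takes random forms to random forms. The only property of the monomials
$x^\alpha$ that we will use is that their norm is at most one. Thus we can assume that $N=s$.

Set $\ell_i:=u_i/\|u_i\|$. Let $\nu(a)$ be the logarithm of the volume of $\sB_a$ in $(S/J_a)_{D-|a|}$, after each $u_i$ has been replaced
by $\ell_i$. The polynomial $\Omega$ is homogeneous in each $u_i$. By Lemma \ref{geom} (i) its total degree is at most
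$$DH_X(D)\leq (n+1)\,d\binom{D+n}{n+1}.$$
Hence by \eqref{gauss}
\begin{equation}\label{a1}
2\,\E\log\vol(\sB)\leq (n+1)\,d\binom{D+n}{n+1}\sigma_s+2\,\E\,\nu(\emptyset).
\end{equation}
We set $\Sigma_i:=\sum\nu(a)$, where the sum runs over the $a\in\N^i$ with $|a|\leq D$. In particular $\Sigma_0=\nu(\emptyset)$.

Let $i<n$ and $a\in\N^i$. Denote by $\pi_{i,m}$ the orthogonal projection of $S_m$ onto $(I_{X_i})_m^\perp$. Thanks to \eqref{incl}, we can
apply Lemma \ref{step} to the ideals $(J_a:u_i^t)$ for $t=0,\ldots,D-|a|-1$. We get
$$\nu(a)\leq\sum_{t=0}^{D-|a|}\nu(a,t)+\frac12\sum_{m=0}^{D-|a|-1}\tr(\pi_{i,m}\log T_{\ell_i,m}).$$
The projection $\pi_{i,m}$ has rank $H_{X_i}(m)$ and depends only on $u_0,\ldots,u_{i-1}$. So, by Lemma \ref{schur}, the expectation of the
trace is $-H_{X_i}(m)\tau_m\leq 0$. We discard the terms with $m<\rho$ and write $m=\rho+t$ in the others. Then Lemma \ref{geom} (iii) yields
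$$2\,\E(\Sigma_i-\Sigma_{i+1})\leq-d\sum_{\substack{a\in\N^i,\ t\geq 0\\ |a|+t<k}}\binom{t+n-i}{n-i}
\Big(\sigma_s-\frac{s\,(2+\log D)}{t+1}\Big).$$
The sum of the binomial coefficients counts the vectors of $\N^{n+1}$ whose entries add up to less than $k$, and so it equals
$\binom{k+n}{n+1}$. Moreover $\frac{1}{t+1}\binom{t+n-i}{n-i}\leq\binom{t+n-i-1}{n-i-1}$, and in the same way these last coefficients add up to
$\binom{k+n-1}{n}$. Therefore
\begin{equation}\label{a2}
2\,\E(\Sigma_i-\Sigma_{i+1})\leq-d\binom{k+n}{n+1}\sigma_s+ds\,(2+\log D)\binom{D+n}{n}\quad\mbox{ for any }\quad i<n.
\end{equation}

Now let $a\in\N^n$ and set $j:=D-|a|$. If $j<\rho$, we use the trivial bound $\nu(a)\leq 0$. If $j\geq\rho$, then Lemma \ref{last} applies to
$Z=X_n$ and $J=J_a$, by Lemma \ref{geom} (iii), \eqref{incl} and \eqref{shape}. The set $X_n$ does not depend on $u_n$, and
$\E\log|\ell_n(z)|=-\sigma_s/2$ for any unit vector $z$ by \eqref{gauss}. Thus
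\begin{equation}\label{a3}
2\,\E\,\Sigma_n\leq-d\,\sigma_s\sum_{a\in\N^n,\ |a|\leq k}(k-|a|)=-d\binom{k+n}{n+1}\sigma_s.
\end{equation}
To conclude we add \eqref{a1}, \eqref{a2} and \eqref{a3}, and we use the inequality
\begin{equation}\label{binom}
\binom{D+n}{n+1}-\binom{k+n}{n+1}=\sum_{t=k}^{D-1}\binom{t+n}{n}\leq\rho\binom{D+n}{n}.
\end{equation}
\end{proof}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{intr-thm}]
The upper bound is Proposition \ref{upper}. The elements of $\sB$ are polynomials with integer coefficients in the $x_i$ and in the
coefficients of $u$. Hence
$$\ma_v(\Omega)+\log\|f_1\wedge\ldots\wedge f_r\|_v\leq 0\quad\mbox{ for any finite place }v.$$
The weights $n_v$ of the infinite places add up to one, so Proposition \ref{arch} and \eqref{defH} give
$$\hH_X(D)\geq\ma(\Omega)-\eta\,d\binom{D+n}{n}.$$
Finally $\ma(\Omega)\geq\binom{k+n}{n+1}h(X)$ by Proposition \ref{div} and \eqref{mahler}.
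\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By \eqref{binom} and the identity $D\binom{D+n}{n}=(n+1)\binom{D+n}{n+1}$, the lower bound of Theorem \ref{intr-thm} implies
\begin{equation}\label{ratio}
\frac{\hH_X(D)}{(n+1)\,d\binom{D+n}{n+1}}\geq\Big(1-\frac{(n+1)\rho}{D}\Big)\mu(X)-\frac{\eta}{D}.
\end{equation}
By \cite{BGS} Theorem 5.2.3 we have $h(X)\geq d\,h(\rp^n)$, and $h(\rp^n)=\frac12(\sigma_1+\ldots+\sigma_n)\geq\frac12$. Hence
$\mu(X)\geq 1/(2n+2)$. Each $Y_c$ spans a linear space of dimension less than $\deg Y_c+n$, so that $s<(n+1)d$. Together with $\rho<d\leq D$,
this shows that $\eta$ is at most $d\log D$ times a constant depending only on $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Set $r:=H_X(D)$, and consider the points $x\in X(\overline{\Q})$ with $h(x)<\hH_X(D)/(rD)$. We claim that they lie on a hypersurface of degree
$D$ not containing $X$. Otherwise we could find $r$ of them with $\det(f_i(z_j))\neq 0$. The product formula and \eqref{had} would then give
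$\hH_X(D)\leq D\sum_jh(z_j)$, a contradiction. We also have $\hH_X(D)\geq 0$, because $R_D$ has a basis of monomials. So, by Lemma
\ref{geom} (i), the threshold $\hH_X(D)/(rD)$ is at least the left-hand side of \eqref{ratio}. Statement (i) now follows from Corollary
\ref{cor1}.

For (ii), let $q$ be the degree of $\varphi$. By \cite{Zh2}, any irreducible subvariety $W\subset\rp^N$ satisfies
$$\hat\mu(\varphi(W))=q\,\hat\mu(W)\quad\mbox{ and }\quad|\hat\mu(W)-\mu(W)|\leq c_1,$$
where $c_1$ depends only on $\varphi$. Furthermore $\eta/D$ is bounded by a positive constant $c_2=c_2(N)$ whenever $D\geq\max\{1,\rho\}$.
Let $t\geq 0$ be the least integer such that $\varepsilon q^t\hat\mu(X)\geq 4c_1+2c_2$. The variety $X':=\varphi^t(X)$ has dimension $n$ and
degree $d'\leq q^{tn}d$. For $X'$ and $D:=\lceil 2(n+1)d'/\varepsilon\rceil$, the right-hand side of \eqref{ratio} is at least
$$(1-\varepsilon/2)\,q^t\hat\mu(X)-c_1-c_2\geq(1-\varepsilon)\,q^t\hat\mu(X)+c_1.$$
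This exceeds $h(\varphi^t(x))$ for every point $x$ as in the statement. Hence these points lie on the pull-back by $\varphi^t$ of a
hypersurface of degree $D$ not containing $X'$. The pull-back has degree $q^tD$, which is bounded as required by the choice of $t$.
\end{proof}

\begin{example}\label{ex}
Here $O(1)$ denotes a quantity bounded in terms of $N$, $d$ and $D$ only.

(a) Let $X=\{f=0\}\subset\rp^{n+1}$, so that $\rho=d-1$ and $(I_X)_D=f\cdot S_{D-d}$. By Gauss' lemma at the finite places and by
compactness at the infinite ones, we have $h(X)=\sum_vn_v\log\|f\|_v+O(1)$ and
$$\hH_X(D)=\binom{D-d+n+1}{n+1}h(X)+O(1)\quad\mbox{ for any }\quad D\geq d.$$
This is the coefficient in the lower bound of Theorem \ref{intr-thm}.

(b) A linear space has $\rho=0$, and hence it satisfies $\hH_X(D)=\binom{D+n}{n+1}h(X)+O(1)$. The same formula holds for a union of $d$
linear spaces involving disjoint sets of coordinates, since $R_D$ is then an orthogonal direct sum. So the coefficient in the upper bound is
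attained for all $n$, $d$ and $D$.

(c) For $X=\rp^1$ we have $h(X)=\frac12$, and Stirling's formula gives
$$\hH_X(D)=\frac12\sum_{j=0}^D\log\binom{D}{j}=\frac{D^2}{4}-\frac{D\log D}{4}+O(D).$$
Thus the term $\log D$ cannot be removed from $\eta$.
\end{example}

\begin{thebibliography}{BGS}

\bibitem[AB]{AB} A. Abbes and T. Bouche, \emph{Th\'eor\`eme de Hilbert-Samuel ``arithm\'etique''}, Ann. Inst. Fourier \textbf{45} (1995),
375--401.

\bibitem[BGS]{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc.
\textbf{7} (1994), 903--1027.

\bibitem[Cha]{Cha} M. Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique},
Bull. Soc. Math. France \textbf{117} (1989), 305--318.

\bibitem[Ch1]{Ch1} H. Chen, \emph{Explicit uniform estimation of rational points I, II}, J. Reine Angew. Math. \textbf{668} (2012), 59--88
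and 89--108.

\bibitem[Ch2]{Ch2} H. Chen, \emph{Majorations explicites des fonctions de Hilbert-Samuel g\'eom\'etrique et arithm\'etique}, Math. Z.
\textbf{279} (2015), 99--137.

\bibitem[CY]{CY} K. C. Chung and T. H. Yao, \emph{On lattices admitting unique Lagrange interpolations}, SIAM J. Numer. Anal. \textbf{14}
(1977), 735--743.

\bibitem[DP]{DP} S. David and P. Philippon, \emph{Minorations des hauteurs normalis\'ees des sous-vari\'et\'es des tores}, Ann. Scuola Norm.
Sup. Pisa Cl. Sci. \textbf{28} (1999), 489--543.

\bibitem[EF]{EF} J.-H. Evertse and R. Ferretti, \emph{Diophantine inequalities on projective varieties}, Int. Math. Res. Not. (2002),
1295--1330.

\bibitem[GS]{GS} H. Gillet and C. Soul\'e, \emph{An arithmetic Riemann-Roch theorem}, Invent. Math. \textbf{110} (1992), 473--543.

\bibitem[Li]{Li} C. Liu, \emph{On the global determinant method}, Bull. Soc. Math. France \textbf{150} (2022).

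\bibitem[Ne]{Ne} Yu. V. Nesterenko, \emph{Estimates for the characteristic function of a prime ideal}, Math. USSR-Sb. \textbf{51} (1985),
9--32.

\bibitem[Op]{Op} A. Oppenheim, \emph{Inequalities connected with definite Hermitian forms}, J. London Math. Soc. \textbf{5} (1930), 114--119.

\bibitem[Ph]{Ph} P. Philippon, \emph{Sur des hauteurs alternatives I}, Math. Ann. \textbf{289} (1991), 255--283; \emph{III}, J. Math. Pures
Appl. \textbf{74} (1995), 345--365.

\bibitem[Ra]{Ra} H. Randriambololona, \emph{M\'etriques de sous-quotient et th\'eor\`eme de Hilbert-Samuel arithm\'etique pour les faisceaux
coh\'erents}, J. Reine Angew. Math. \textbf{590} (2006), 67--88.

\bibitem[So]{So} M. Sombra, \emph{Bounds for the Hilbert function of polynomial ideals and for the degrees in the Nullstellensatz}, J. Pure
Appl. Algebra \textbf{117/118} (1997), 565--599.

\bibitem[Va]{Va} W. V. Vasconcelos, \emph{The reduction number of an algebra}, Compositio Math. \textbf{104} (1996), 189--197.

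\bibitem[YZ]{YZ} X. Yuan and T. Zhang, \emph{Effective bound of linear series on arithmetic surfaces}, Duke Math. J. \textbf{162} (2013),
1723--1770.

\bibitem[Zh1]{Zh1} S. Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

\bibitem[Zh2]{Zh2} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. \textbf{4} (1995), 281--300.

\end{thebibliography}

\end{document}
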